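\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Sums and products of cyclic and hypercyclic operators}
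\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a reflexive Banach space with a basis on which some operator is not a finite sum of cyclic operators. In contrast, on a separable space that has a complemented copy of $\ell_p$ or $c_0$, every operator is the sum of two hypercyclic operators. We also prove Wu's conjecture on products of cyclic Hilbert space operators, and we characterize the products of two hypercyclic ones.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $X$ be a separable infinite-dimensional complex Banach space. All operators are bounded and linear, and $\calL(X)$ stands for the algebra of operators on $X$. The letters $H$ and $H'$ always denote separable infinite-dimensional complex Hilbert spaces. The \textbf{corank} of an operator is the codimension of the closure of its range; between Hilbert spaces, the corank of $T$ is $\dim\Ker T^*$.

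An operator $A\in\calL(X)$ is \textbf{cyclic} when some orbit $\{A^nx : n\geq 0\}$ spans a dense subspace, and \textbf{hypercyclic} when some orbit is itself dense. It is \textbf{chaotic} when it is hypercyclic and has a dense set of periodic vectors. It is \textbf{mixing} when, for all nonempty open sets $U$ and $V$, the set $A^n(U)$ meets $V$ for all large $n$.

We are concerned with writing a given operator as a sum, or as a product, of few such operators. In Hilbert space, sums are well understood. Wu \cite{Wu} proved in 1994 that every operator on $H$ is the sum of two cyclic operators. Chan \cite{Chan} showed that the hypercyclic operators span a norm-dense subspace of $\calL(H)$. Grivaux \cite{Grivaux} then improved on both results: every operator on $H$ is the sum of two hypercyclic operators, and even of two chaotic ones (see also \cite[Chapter~2]{BM}).

The problem for Banach spaces goes back to the same article of Grivaux, who obtained sums of two cyclic operators in the presence of an unconditional basis. For hypercyclic summands, some assumption on the space is known to be needed. Indeed, on the hereditarily indecomposable space of \cite{GM1}, every operator is a strictly singular perturbation of some $\lambda I$, and hypercyclicity forces $|\lambda|=1$; thus $3I$ is not the sum of two hypercyclic operators. This obstruction says nothing about the classical spaces. Nor does it apply to cyclic summands, because cyclicity is unaffected by adding a scalar. To our knowledge, the following two questions have remained open:
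\begin{enumerate}[(Q1)]
\item Is every operator on a separable Banach space the sum of two cyclic operators?
\item Is every operator on $\ell_p$, or on $c_0$, the sum of two hypercyclic operators?
\end{enumerate}

For products, the Hilbert space case was itself unsettled. A product of $k$ cyclic operators has corank at most $k$. Conversely, Wu \cite{Wu} proved that, for $k\geq 2$, an operator on $H$ with corank at most $k$ is the product of at most $k+2$ cyclic operators. He conjectured a positive answer to the next question, and he verified it for special classes of operators:
\begin{enumerate}[(Q1)]
\setcounter{enumi}{2}
\item For $k\geq 2$, is every operator on $H$ with corank at most $k$ the product of $k$ cyclic operators?
\end{enumerate}

This article answers the three questions.

\subsection{Main results}

The answer to (Q1) is negative, and allowing more summands does not help:

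\begin{theo}\label{theoCounter}
There exist a reflexive Banach space $X$ with a Schauder basis and an operator $T\in\calL(X)$ that lies outside the norm-closed linear span of the cyclic operators on $X$.
\end{theo}

The answer to (Q2) is positive, for a large class of spaces. Call a normalized basis \textbf{subsymmetric} when it is unconditional and uniformly equivalent to its subsequences.

\begin{theo}\label{theoSum}
Let $X$ be a separable Banach space that has an infinite-dimensional complemented subspace with a subsymmetric basis. Then every operator on $X$ is the sum of two operators that are mixing and chaotic.
\end{theo}

Next comes Wu's conjecture:

\begin{theo}\label{theoWu}
Let $k\geq 2$. An operator on $H$ is the product of $k$ cyclic operators if and only if its corank is at most $k$.
\end{theo}

Our last result is the multiplicative counterpart of Grivaux's theorem:

\begin{theo}\label{theoHyp}
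An operator on $H$ is the product of two hypercyclic operators if and only if it has dense range.
\end{theo}

\subsection{Application to the classical Banach spaces}

In Theorem \ref{theoSum}, nothing is required of the complement of the given subspace. Hence the theorem covers the usual separable spaces.

\begin{cor}
Let $X$ be $\ell_p$ or $L_p[0,1]$, with $1\leq p<\infty$, or any separable Banach space that contains an isomorphic copy of $c_0$, such as $C[0,1]$. Then every operator on $X$ is the sum of two operators that are mixing and chaotic.
\end{cor}

\begin{proof}
The unit vector bases of $\ell_p$ and $c_0$ are subsymmetric. In $L_p[0,1]$, a sequence of disjointly supported nonzero functions spans a complemented copy of $\ell_p$. By Sobczyk's theorem \cite[Section 2.f]{LT}, every copy of $c_0$ in a separable space is complemented.
\end{proof}

\subsection{Strategy, and plan of the article}

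Section \ref{basicSection} collects the classical facts that we use.

In Section \ref{sumSection} we prove Theorem \ref{theoSum}. Both summands contain a large multiple of a backward shift, which provides small backward orbits. The shift moves along a very sparse set of coordinates, so that it has little effect on the growth of forward orbits. Having both kinds of orbits yields many eigenvectors.

For products, we start from a convenient factorization $T=T_1T_2$ and we rewrite it as $T=(T_1W^{-1})(WT_2)$, with $W$ unitary. Section \ref{genericSection} gives conditions under which a generic $W$ makes such a factor cyclic, or hypercyclic. Baire category arguments in strong operator topologies are familiar in linear dynamics (see \cite{GMM}); here they let us treat the two factors separately. Theorems \ref{theoWu} and \ref{theoHyp} are deduced in Section \ref{productSection}. One case of Wu's conjecture escapes this method, namely that of an operator that is bounded below and has corank $2$. For it we use a block-triangular factorization, in the spirit of Sourour's theorem for matrices \cite{Sourour}, together with an argument of Brown and Pearcy \cite{BP}.

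Theorem \ref{theoCounter} is proved in Section \ref{counterSection}, which depends only on Section \ref{basicSection}. The space $X$ is a block subspace of one of the spaces with few operators of Gowers and Maurey \cite{GM2}. It is chosen so that each of its operators has a symbol, which is a holomorphic function on the unit disc of class $C^1$ up to the boundary. A nonconstant symbol leads to an infinite negative index, and this is a classical obstruction to cyclicity (see \cite{Herrero}).

We close with some comments on the hypotheses.

\section{On cyclic and hypercyclic operators}\label{basicSection}

\subsection{Further notation}

We write $\N^*$ for the set of positive integers, $\D$ for the open unit disc and $\T$ for the unit circle. An operator $A$ is \textbf{bounded below} when $\|Ax\|\geq c\|x\|$ for some $c>0$ and all $x$. It is \textbf{strictly singular} when it is bounded below on no infinite-dimensional subspace. It is \textbf{upper semi-Fredholm} when it is bounded below on a closed subspace of finite codimension. In the last case, its \textbf{index} $\ind A\in\Z\cup\{-\infty\}$ is the dimension of its kernel minus its corank.

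The index is constant along norm-continuous paths of upper semi-Fredholm operators. Moreover, the sum of an upper semi-Fredholm operator and a strictly singular one is upper semi-Fredholm. For both facts, see \cite{Kato} or \cite[Section 2.c]{LT}.

\subsection{Classical lemmas}

\begin{lemma}\label{coranklemma}
If $A$ is cyclic, then $A-\mu I$ has corank at most $1$ for all $\mu\in\C$. A product of $k$ cyclic operators has corank at most $k$.
\end{lemma}

\begin{proof}
We have $p(A)x\in\C x+\im(A-\mu I)$ for every polynomial $p$, which gives the first statement. The second one follows from the inequality $\dim\Ker (AB)^*\leq\dim\Ker A^*+\dim\Ker B^*$.
\end{proof}

\begin{Def}
An operator is \textbf{rich} when, for every set $\Lambda\subset\C$ with an accumulation point in the disc $\{|\lambda|<2\}$, its eigenvectors with eigenvalue in $\Lambda$ span a dense subspace.
\end{Def}

If $A$ is rich, then so is $-A$. The criterion of Godefroy and Shapiro (\cite{GS}, \cite[Theorem 3.1]{GEP}) says that an operator is mixing and chaotic as soon as this density holds for three sets $\Lambda$: the disc $\D$, the exterior of $\overline{\D}$, and the set of roots of unity. Hence:

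\begin{lemma}\label{GSlemma}
Every rich operator is mixing and chaotic.
\end{lemma}

The last lemma is a standard consequence of Rosenblum's theorem \cite{Rosenblum}.

\begin{lemma}\label{Rosenblumlemma}
A block-triangular operator whose two diagonal blocks have disjoint spectra is similar to the direct sum of those blocks.
\end{lemma}

\section{Sums of two hypercyclic operators}\label{sumSection}

We prove a slightly more general statement.

\begin{prop}\label{familyprop}
Let $X$ be as in Theorem \ref{theoSum}, and let $T_1,\dots,T_m\in\calL(X)$. Then there exists $A\in\calL(X)$ such that all the operators $A-T_k$ are rich.
\end{prop}

Theorem \ref{theoSum} follows from this and Lemma \ref{GSlemma}: take $T_1=0$ and $T_2=T$, and write $T=A+(T-A)$.

\subsection{The construction}

Write $X=Y\oplus Z$, where $Y$ has a subsymmetric basis $(e_i)_{i\geq 1}$, and let $P_Y$ and $P_Z$ be the associated projections. Extend the coordinate functionals $e_i^*$ by $0$ on $Z$. There is a constant $\kappa\geq 1$ that bounds $\|P_Z\|$ and the norms of all the operators
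$$x\mapsto\sum_i e^*_{m_i}(x)\,e_{n_i},$$
where $(m_i)$ and $(n_i)$ are strictly increasing sequences, finite or infinite. In particular, $\|P_Y\|\leq\kappa$ and $\|e_i^*\|\leq\kappa$.

Choose unit vectors $x_1,x_2,\dots$ that span a dense subspace of $X$. Partition $\N^*$ into $2m$ infinite sets $F_1,C_1,\dots,F_m,C_m$, and enumerate $F_k=\{s_{k,1},s_{k,2},\dots\}$. Let $P_k$ be the coordinate projection associated with $F_k\cup C_k$. Define $D\in\calL(X)$ by
$$Dx:=\sum_{k=1}^m\Bigl(T_kP_kx+\sum_{j\geq 1}2^{-j}e^*_{s_{k,j}}(x)\,x_j\Bigr).$$
Next, set
$$d:=\max_k\|D-T_k\|,\qquad c:=4\kappa^2d+1,\qquad \lambda_0:=c+2,$$
and $L_k:=D-T_k+\lambda_0P_Z$. The definition of $D$ gives
\begin{equation}\label{feed}
L_ke_{s_{k,j}}=2^{-j}x_j\quad(j\geq 1),\qquad L_ke_i=0\quad(i\in C_k).
\end{equation}
Fix a number $\rho$ greater than $\lambda_0+c$ and than all the norms $\|L_k\|$, and set
$$r:=\rho+4\kappa+1,\qquad R:=4\kappa r.$$

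For $s\geq 1$, consider the seminorm
$$p_{k,s}(u):=\sup_{n\geq 0}\rho^{-n}\bigl|e_s^*(L_k^nu)\bigr|\leq\kappa\|u\|.$$
For fixed $u$, it tends to $0$ as $s\to\infty$, because $e_s^*\to 0$ pointwise and $\rho^{-n}\|L_k^n\|\to 0$. Hence we can construct by induction a strictly increasing map $\sigma:\N^*\to\N^*$ such that $\sigma(F_k\cup C_k)\subset C_k$ for all $k$, and
\begin{equation}\label{sparse}
p_{k,\sigma(i)}(u)\leq(2R)^{-i}\quad\text{for all $k$ and all }u\in\{e_1,\dots,e_i,x_1,\dots,x_i\}.
\end{equation}
Finally, we put
$$Sx:=\sum_{i\geq1}e^*_{\sigma(i)}(x)\,e_i\qquad\text{and}\qquad A:=D+\lambda_0P_Z+RS.$$
From now on, $k$ is fixed. We must prove that $M:=A-T_k=L_k+RS$ is rich.

\subsection{Eigenvectors on a large circle}

\begin{lemma}\label{growthlemma}
For each $j$, we have $\|M^nx_j\|=O\bigl((\rho+4\kappa)^n\bigr)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $u\in X$, set
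$$N(u):=\|u\|+\sum_{i\geq1}R^i\,p_{k,\sigma(i)}(u)\in[0,+\infty].$$
The function $N$ is homogeneous, subadditive and lower semicontinuous, so it is subadditive on convergent series. Clearly $N(L_ku)\leq\rho N(u)$. By \eqref{sparse}, $N(x_j)$ is finite, and
$$N(e_l)\leq 1+\kappa\sum_{i<l}R^i+\sum_{i\geq l}2^{-i}\leq 4\kappa R^{l-1}.$$
Therefore
$$N(RSu)\leq R\sum_{l\geq 1}|e^*_{\sigma(l)}(u)|\,N(e_l)\leq 4\kappa\sum_{l\geq1}R^l\,p_{k,\sigma(l)}(u)\leq 4\kappa N(u).$$
Thus $N(Mu)\leq(\rho+4\kappa)N(u)$ for all $u$, and the result follows.
\end{proof}

\begin{lemma}\label{circlelemma}
The eigenvectors of $M$ whose eigenvalue has modulus $r$ span a dense subspace of $X$.
\end{lemma}

\begin{proof}
Fix $j$ and write $s:=s_{k,j}$. Since $s$ is not a value of $\sigma$, \eqref{feed} gives $Me_s=2^{-j}x_j$. It also gives $Me_{\sigma(i)}=Re_i$ for $i\in F_k\cup C_k$. For $n\geq 0$, set
$$y_n:=M^nx_j\qquad\text{and}\qquad y_{-n-1}:=2^jR^{-n}e_{\sigma^n(s)}.$$
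Then $My_n=y_{n+1}$ for all $n\in\Z$. As $\rho+4\kappa<r<R$, Lemma \ref{growthlemma} shows that the series $\sum_{n\in\Z}\lambda^{-n}y_n$ converges uniformly on the circle $|\lambda|=r$. Its sum belongs to $\Ker(M-\lambda I)$, and its mean value over the circle is $x_j$.
\end{proof}

\subsection{End of the proof of Proposition \ref{familyprop}}

The open set
$$\Omega:=\{\lambda\in\C : |\lambda|<2r\ \text{and}\ |\lambda-\lambda_0|>c\}$$
is connected, and it contains the disc $\{|\lambda|<2\}$ and the circle $\{|\lambda|=r\}$. Set $Jx:=\sum_i e_i^*(x)\,e_{\sigma(i)}$ and $J':=J+P_Z$. Since $SJ=P_Y$, we have
$$(M-\lambda I)J'=\Delta(\lambda)+(D-T_k)J',\quad\text{where }\ \Delta(\lambda):=RP_Y-\lambda J+(\lambda_0-\lambda)P_Z.$$
Let $\lambda\in\Omega$. The operator $\Delta(\lambda)$ preserves $Y$ and $Z$, and $\|\lambda J\|\leq R/2$. Hence it is invertible, with
$$\|\Delta(\lambda)^{-1}\|\leq\frac{2\kappa}{R}+\frac{\kappa}{c}\leq\frac{2\kappa}{c}\cdot$$
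As $\|(D-T_k)J'\|\leq 2\kappa d$ and $4\kappa^2d<c$, the operator $(M-\lambda I)J'$ is invertible. Consequently,
$$\Pi(\lambda):=I-J'\bigl((M-\lambda I)J'\bigr)^{-1}(M-\lambda I)$$
is a projection onto $\Ker(M-\lambda I)$ that depends holomorphically on $\lambda\in\Omega$.

Let $\Lambda$ have an accumulation point in $\{|\lambda|<2\}$, and let $\xi\in X^*$ vanish on $\Ker(M-\lambda I)$ for all $\lambda\in\Lambda$. By the identity theorem, $\xi\circ\Pi(\lambda)=0$ for all $\lambda\in\Omega$. Lemma \ref{circlelemma} then yields $\xi=0$. Hence $M$ is rich, which proves Proposition \ref{familyprop} and Theorem \ref{theoSum}.

\section{Multiplying by a generic unitary operator}\label{genericSection}

Let $\calU(H',H)$ be the set of unitary maps from $H'$ onto $H$, with the strong operator topology. It is a Polish space, and $W\mapsto W^{-1}$ is a homeomorphism from it onto $\calU(H,H')$ (see \cite[Section 9.B]{Kechris}). Given $T:H\to H'$ and $n\geq 0$, the vectors $(WT)^nx$ and $(WT)^{*n}x$ depend continuously on $(W,x)$. Any linear isometry from a finite-dimensional subspace of $H'$ into $H$ extends to an element of $\calU(H',H)$.

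\subsection{Finite-dimensional lemmas}

\begin{lemma}\label{approxlemma}
Let $\calV\subset\calU(H',H)$ be open and nonempty, and let $D\subset H$ and $D'\subset H'$ be dense linear subspaces. Then there are finite-dimensional subspaces $F\subset D$ and $F'\subset D'$, a unitary map $W_0:F'\to F$ and a number $\eta>0$ such that every $W\in\calU(H',H)$ with $\|W_{|F'}-W_0\|<\eta$ belongs to $\calV$.
\end{lemma}

\begin{proof}
Take $W_1\in\calV$ and an orthonormal basis $(f_i')$ of $H'$ made of vectors of $D'$. For some $n$, the set $\calV$ contains every $W$ that is close enough to $W_1$ at $f'_1,\dots,f'_n$. Approximate $W_1f'_1,\dots,W_1f'_n$ by vectors of $D$, and orthonormalize these into $f_1,\dots,f_n$. If the approximation is fine enough, the map $W_0:f'_i\mapsto f_i$ is suitable.
\end{proof}

\begin{lemma}\label{Hessenberglemma}
Let $E$ and $E'$ be Hilbert spaces of the same finite dimension $n$, and let $T:E\to E'$ have rank at least $n-1$.
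\begin{enumerate}[(a)]
\item The pairs $(W,x)$ such that $x$ is cyclic for $WT$ are dense in $\calU(E',E)\times E$.
\item If $g\in E'$ is a unit vector orthogonal to $\im T$, then the maps $W$ such that $Wg$ is cyclic for $WT$ are dense in $\calU(E',E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_i)$ of $E$ such that $Te_1,\dots,Te_{n-1}$ are linearly independent. Orthonormalize these vectors into $f_1,\dots,f_{n-1}$, and complete with $f_n$ to an orthonormal basis of $E'$; in case (b), take $f_n=g$. Define $W$ by $Wf_i=e_{i+1}$ for $i<n$ and $Wf_n=e_1$. The matrix of $WT$ is a Hessenberg matrix with nonzero subdiagonal entries, so $e_1$ is cyclic for it.

In both (a) and (b), cyclicity is the non-vanishing of a determinant, which is a real-analytic function on a connected manifold. We have just seen that this function is not identically zero.
\end{proof}

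\subsection{Generic cyclicity}

\begin{prop}\label{genericcyclic}
Let $T:H\to H'$ satisfy one of the following conditions:
\begin{enumerate}[(a)]
\item $T$ has dense range;
\item $T$ has corank $1$ and is not bounded below;
\item $T$ is an isometry with corank $1$.
\end{enumerate}
Then $WT$ is cyclic for all $W$ in a residual subset of $\calU(H',H)$.

Moreover, if $T$ is invertible and $C$ is a cyclic Hilbert space operator with $\|C\|<\|T^{-1}\|^{-1}$, then $C\oplus WT$ is cyclic for all $W$ in a residual set.
\end{prop}

\begin{proof}
Since $\Ker T$ has infinite codimension, there is a dense linear subspace $D\subset H$ on which $T$ is injective. Indeed, one can choose a dense sequence in which each term lies outside the span of $\Ker T$ and the previous terms. The subspace $D':=T(D)\oplus\Ker T^*$ is dense in $H'$.

Fix $x_0,y\in D$, a number $\varepsilon>0$ and a nonempty open set $\calV\subset\calU(H',H)$. Take $F,F',W_0,\eta$ from Lemma \ref{approxlemma}. Choose a finite-dimensional subspace $E_0\subset D$ that contains $F$, $x_0$ and $y$, and such that
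$$F'\subset E':=T(E_0)\oplus\Ker T^*.$$
In cases (a) and (b), we will find $W\in\calV$, a vector $x$ and a polynomial $p$ such that
\begin{equation}\label{goal}
\|x-x_0\|<\varepsilon\quad\text{and}\quad\|p(WT)x-y\|<\varepsilon.
\end{equation}
This will show that the pairs $(W,x)$ that satisfy the second inequality for some $p$ form a dense open set. Intersecting over countably many $y$ and $\varepsilon$, we will get that $x$ is cyclic for $WT$ for a residual set of pairs $(W,x)$. The Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris} will then give the result.

\vskip 2mm
\noindent\textbf{Case (a).} Here $T$ maps $E_0$ bijectively onto $E'$. Extend $W_0$ to a unitary map $E'\to E_0$, perturb this map and $x_0$ by Lemma \ref{Hessenberglemma}(a), and extend the result to $H'$. We obtain $W\in\calV$ and $x\in E_0$, with $\|x-x_0\|<\varepsilon$, such that $E_0$ is invariant under $WT$ and spanned by the orbit of $x$. This gives \eqref{goal}.

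Assume in addition that $T$ is invertible, and let $C$ be as in the statement, acting on a space $K$ with cyclic vector $v$. Let $q$ be the characteristic polynomial of the restriction of $WT$ to $E_0$. Its roots have modulus greater than $\|C\|$, so $q(C)$ is invertible and its inverse is a norm limit of polynomials in $C$. The closed invariant subspace of $C\oplus WT$ generated by $(v,x)$ contains $(q(C)v,0)$. Hence it contains $K\oplus 0$, then $(0,x)$, and finally $K\oplus E_0$. The same category argument now yields the last statement of the proposition.

\vskip 2mm
\noindent\textbf{Case (b).} Here $\dim E'=\dim E_0+1$. If $\Ker T$ contains a nonzero vector $z$, we argue as in case (a), with the space $E_0\oplus\C z$ in place of $E_0$.

Assume that $T$ is injective. Then it is not bounded below on $E_0^\perp$, since otherwise it would have closed range and would be bounded below. Consider the abstract orthogonal sum $E:=E_0\oplus\C$ and the map $\widetilde T:E\to E'$, $(e,t)\mapsto Te$. Lemma \ref{Hessenberglemma}(a) yields a unitary map $\widetilde W:E'\to E$, a vector $x\in E$ and a polynomial $p$ such that
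$$\|\widetilde W_{|F'}-W_0\|<\eta,\qquad\|x-x_0\|<\varepsilon,\qquad p(\widetilde W\widetilde T)x=y.$$
Given a unit vector $z\in E_0^\perp$, identify $E$ with $E_0\oplus\C z$ and extend $\widetilde W$ to some $W\in\calV$. The operator $T_z:=T-\langle\cdot,z\rangle Tz$ extends $\widetilde T$, so $p(WT_z)x=y$. Now $\|p(WT)-p(WT_z)\|$ is at most $\|Tz\|$ times a constant that depends only on $p$ and $\|T\|$. Since $p$ and $\|x\|$ do not depend on $z$, we obtain \eqref{goal} by taking $\|Tz\|$ small enough.

\vskip 2mm
\noindent\textbf{Case (c).} Let $g$ be a unit vector of $\Ker T^*$. Take any unit vector $z\in E_0^\perp$, and define $E:=E_0\oplus\C z$ and $\widetilde T$ as above. By Lemma \ref{Hessenberglemma}(b), there exists $W\in\calV$ such that $W(E')=E$ and $Wg$ is cyclic for the contraction $B:=W\widetilde T$ of $E$.

Suppose that $B^*e=\lambda e$ with $|\lambda|=1$. As $B$ is a contraction, $Be=\overline\lambda e$. Hence $e$ lies in $\im B$, and so it is orthogonal to $Wg$. Since $B^*e=\lambda e$, it is orthogonal to the whole orbit of $Wg$, whence $e=0$. Thus $B^*$ has spectral radius less than $1$. Since $T$ is an isometry, $(WT)^*$ coincides with $B^*$ on $E$. Therefore $(WT)^{*n}y\to0$.

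This proves that the open set of all $W$ such that $\|(WT)^{*n}y\|<\varepsilon$ for some $n$ is dense. It follows that, for $W$ in a residual set, the powers of the contraction $(WT)^*$ tend strongly to $0$. By the Wold decomposition, the isometry $WT$ is then a unilateral shift of multiplicity $1$, and so it is cyclic.
\end{proof}

\subsection{Generic hypercyclicity}

\begin{Def}
A positive operator is \textbf{balanced} when it is injective, the least element of its spectrum is less than $1$, the greatest one is greater than $1$, and both belong to its essential spectrum.
\end{Def}

\begin{prop}\label{generichyp}
Let $T=QV\in\calL(H)$, where $Q$ is balanced and $VV^*=I$. Then $WT$ is hypercyclic for all $W$ in a residual subset of $\calU(H,H)$.
\end{prop}

\begin{proof}
Fix $x,y\in H$, a number $\varepsilon>0$ and a nonempty open set $\calV\subset\calU(H,H)$. By Birkhoff's transitivity theorem \cite[Chapter 1]{BM} and Baire's theorem, it suffices to find $W\in\calV$, $u\in H$ and $n\geq1$ such that
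\begin{equation}\label{goal2}
\|u-x\|<\varepsilon\quad\text{and}\quad\|(WT)^nu-y\|<\varepsilon.
\end{equation}

\noindent\textbf{Step 1: a finite-dimensional system.}
Let $r_0<1<R$ be the extreme points of the spectrum of $Q$, so that $\|T\|=R$. Take $F,F',W_0,\eta$ from Lemma \ref{approxlemma}, with $D=H$ and $D'=\im T$. Choose a finite-dimensional subspace $E$ that contains $F$, $x$ and $y$, and such that $F'\subset E':=T(E)$.

We may assume that $T:E\to E'$ has a right inverse $T^+$ with $\|T^+\|\leq 1/r$, where $r>0$ and $r_0\leq r<1$. If $r_0=0$, any right inverse will do, with $r$ small. If $r_0>0$, we take $r=r_0$ and the restriction of $V^*Q^{-1}$, after adding $V^*Q^{-1}(E')$ to $E$; this does not change $E'$.

Choose $c\in(0,1)$ with $2-2c<\eta^2$. Let $C:E'\to E$ equal $cW_0$ on $F'$ and $0$ on the orthogonal complement of $F'$. The operators $D_1:=(I-CC^*)^{1/2}$ and $D_2:=(I-C^*C)^{1/2}$ are invertible, and $D_2C^*=C^*D_1$. We use the unitary dilation of Halmos \cite{Halmos}:
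$$U:E'\oplus E\to E\oplus E',\qquad U(h,v):=(Ch+D_1v,\;D_2h-C^*v).$$
For every unit vector $h\in F'$,
\begin{equation}\label{close}
\|U(h,0)-(W_0h,0)\|^2=2-2c<\eta^2.
\end{equation}
Fix $R'$ and $r'$ such that $\max(1,cR)<R'<R$ and $r<r'<\min(1,r/c)$.

\vskip 2mm
\noindent\textbf{Step 2: a path from $x$ to $y$.}
For $l\geq 1$ and $n\geq 2l+2$, define vectors of $E$ by
$$u_t:=\begin{cases}(CT)^tx&\text{if }0\leq t\leq l,\\ 0&\text{if }l<t<n-l,\\ (T^+C^*)^{n-t}y&\text{if }n-l\leq t\leq n.\end{cases}$$
As $D_1$ is invertible, for $0\leq t<n$ there are unique $v_t\in E$ and $w_t\in E'$ such that
$$U(Tu_t,v_t)=(u_{t+1},w_t).$$
For $t<l$ we have $v_t=0$, and for $l<t<n-l-1$ both $v_t$ and $w_t$ vanish. For $t\geq n-l$ we have $Tu_t=C^*u_{t+1}$, whence $v_t=D_1u_{t+1}$ and $w_t=0$. At the two junctions,
$$\|v_l\|\leq\|D_1^{-1}\|\,(cR)^{l+1}\|x\|,\qquad\|w_{n-l-1}\|\leq\|D_1^{-1}\|\,(c/r)^l\|y\|.$$
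For fixed $l$, all the $v_t$ and $w_t$ are bounded independently of $n$. Hence
\begin{align*}
\limsup_{n\to\infty}\sum_{t<n}(R')^{-t-1}\|v_t\|&\leq\|D_1^{-1}\|\,(cR/R')^{l+1}\|x\|,\\
\limsup_{n\to\infty}\sum_{t<n}(r')^{n-1-t}\|w_t\|&\leq\|D_1^{-1}\|\,(cr'/r)^{l}\|y\|.
\end{align*}
We fix $l$, and then $n$, so that both sums are less than $\varepsilon$.

\vskip 2mm
\noindent\textbf{Step 3: the unitary operator.}
Applying $V^*$ to spectral subspaces of $Q$, we obtain infinite-dimensional subspaces $N_+$ and $N_-$ such that $\|Th\|\geq R'\|h\|$ on $N_+$ and $\|Th\|\leq r'\|h\|$ on $N_-$. Choose subspaces $I_0,\dots,I_{n-1}$ of $N_+$, of dimension $\dim E$, and subspaces $O_0,\dots,O_{n-1}$ of $N_-$, of dimension $\dim E'$. We take each one orthogonal to $K+T^*T(K)$, where $K$ is the sum of $E$ and of those already chosen. Then $E$, the $I_t$ and the $O_t$ are pairwise orthogonal, and so are their images under $T$.

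Through fixed unitary identifications, we view $U$ as a map from $E'\oplus T(I_0)$ onto $E\oplus O_0$, so that $v_t\in T(I_0)$ and $w_t\in O_0$. There is a unitary operator $W$ that extends $U$ and that, for $t\leq n-2$, maps $T(I_{t+1})$ onto $I_t$ and $T(O_t)$ into $O_{t+1}$. By \eqref{close}, it belongs to $\calV$.

Set $B:=WT$. For each $t<n$, there exists $a_t\in I_t$ such that $TB^ta_t=v_t$ and $\|a_t\|\leq(R')^{-t-1}\|v_t\|$. Put $u:=x+\sum_{t<n}a_t$. By induction on $s\leq n$,
$$B^su=u_s+\sum_{t\geq s}B^sa_t+\sum_{t<s}B^{s-1-t}w_t.$$
Since $u_n=y$ and $\|B^{n-1-t}w_t\|\leq(r')^{n-1-t}\|w_t\|$, Step 2 yields \eqref{goal2}.
\end{proof}

\section{Products of cyclic or hypercyclic operators}\label{productSection}

\subsection{Operators that are bounded below}

We begin with the case that Proposition \ref{genericcyclic} does not reach directly.

\begin{prop}\label{belowprop}
Let $T\in\calL(H)$ be bounded below, with corank $2$. Then $T$ is the product of two cyclic operators.
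\end{prop}

After scaling, we assume that $\|Tx\|\geq\|x\|$ for all $x$. The proof rests on the following lemma, which adapts an argument of Brown and Pearcy \cite{BP}.

\begin{lemma}\label{BPlemma}
Every closed subspace $N\subset H$ of finite codimension contains a unit vector $e$ such that $\dist(Te,\C e)\geq\frac1{10}\cdot$
\end{lemma}

\begin{proof}
Assume the contrary, and write $\lambda(e):=\langle Te,e\rangle$ for unit vectors $e\in N$. Then $|\langle Te,f\rangle|\leq\frac{1}{10}$ for every orthonormal pair $(e,f)$ in $N$. The identity
$$\lambda(e)-\lambda(f)=\langle T(e+f),e-f\rangle+\langle Te,f\rangle-\langle Tf,e\rangle$$
gives $|\lambda(e)-\lambda(f)|\leq\frac4{10}$ for such pairs. Passing through a third vector, we get $|\lambda(e)-\lambda(f)|\leq\frac8{10}$ for all unit vectors $e,f\in N$. Hence $\|(T-\lambda I)P_N\|\leq\frac9{10}$ for some $\lambda$, where $P_N$ is the orthogonal projection onto $N$.

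For $t\in[0,1]$, the operator $T-t(T-\lambda I)P_N$ is then bounded below, so it has the same index $-2$ as $T$. This is absurd for $t=1$, where it is a finite-rank perturbation of $\lambda I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{belowprop}]
Let $(e_1,e_2)$ be an orthonormal basis of $\Ker T^*$. The vectors $e_1,e_2,Te_1,Te_2$ are linearly independent. For $n\geq3$, set $K_n:=\Vect(e_i,Te_i)_{i<n}$, and use Lemma \ref{BPlemma} to choose a unit vector $e_n$ orthogonal to $K_n+T^*(K_n)$ with $\dist(Te_n,\C e_n)\geq\frac1{10}$. The plane $\Vect(e_n,Te_n)$ is then orthogonal to $K_n$, and its two coordinate functionals have norm at most $1+10\|T\|$.

Let $M$ be the closed span of the orthonormal sequence $(e_n)$. By the above, there are bounded operators $Q_0,Q_1:H\to M$ that vanish on the orthogonal complement of $\bigcup_n K_n$ and satisfy, for all $n\geq 1$,
$$Q_0e_n=e_n,\qquad Q_0Te_n=0,\qquad Q_1e_n=0,\qquad Q_1Te_n=e_n.$$
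Set $\gamma:=1+\|Q_0\|+\|Q_1\|$ and fix $\varepsilon\in(0,1/\gamma)$. Let $S\in\calL(M)$ be the shift $e_n\mapsto e_{n+1}$, and set
$$P:=Q_0+\varepsilon^2S^2Q_1.$$
This is a projection onto $M$, with $\|I-P\|\leq\gamma$, and $PT=\varepsilon^2S^2$ on $M$. Moreover,
\begin{equation}\label{firsttwo}
\langle Px,e_i\rangle=\langle x,e_i\rangle\qquad(x\in H,\ i=1,2),
\end{equation}
as one checks on the vectors $e_n$ and $Te_n$ and on their orthogonal complement. Set $M':=\Ker P$. This space contains the vectors $Te_n-\varepsilon^2e_{n+2}$, so it is infinite-dimensional. With respect to the topological direct sum $H=M\oplus M'$,
$$T=\begin{bmatrix}\varepsilon^2S^2&T_{12}\\T_{21}&T_{22}\end{bmatrix}.$$
Since $\im T=\{e_1,e_2\}^\perp$, identity \eqref{firsttwo} shows that $M'\subset\im T$ and $\im T_{12}\subset\im S^2$.

We claim that the Schur complement
$$\Sigma:=T_{22}-\varepsilon^{-2}\,T_{21}S^{*2}T_{12}\in\calL(M')$$
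is invertible, with $\|\Sigma^{-1}\|\leq\gamma$. Indeed, given $m'\in M'$, the vector $m:=-\varepsilon^{-2}S^{*2}T_{12}m'$ is the only element of $M$ such that $T(m+m')\in M'$, and then $T(m+m')=\Sigma m'$. Hence $\|\Sigma m'\|\geq\|m+m'\|\geq\|m'\|/\gamma$, and $\Sigma$ is surjective because $M'\subset\im T$.

We now apply the last statement of Proposition \ref{genericcyclic} to $\Sigma$ and to the identity of $M'$. It yields a unitary operator $W$ on $M'$ such that $\varepsilon S\oplus W\Sigma$ and $\varepsilon S\oplus W^{-1}$ are both cyclic. A direct computation gives
$$T=\begin{bmatrix}\varepsilon S&0\\ \varepsilon^{-1}T_{21}S^*&W^{-1}\end{bmatrix}\begin{bmatrix}\varepsilon S&\varepsilon^{-1}S^*T_{12}\\0&W\Sigma\end{bmatrix}.$$
The spectrum of $\varepsilon S$ lies in $\{|\lambda|\leq\varepsilon\}$, and those of $W^{-1}$ and $W\Sigma$ lie in $\{|\lambda|\geq1/\gamma\}$. By Lemma \ref{Rosenblumlemma}, both factors are cyclic.
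\end{proof}

\subsection{End of the proof of Theorem \ref{theoWu}}

The condition is necessary by Lemma \ref{coranklemma}. Conversely, let $T$ have corank $d\leq k$.

Assume first that $k=2$. By Proposition \ref{belowprop}, we may assume that $T$ is not bounded below if $d=2$. Choose a closed subspace $H'\subset H$ of codimension $\min(d,1)$ that contains $\im T$. Write $T=JT_0$, where $T_0:H\to H'$ and $J:H'\to H$ is the inclusion. Then $T_0$ satisfies condition (a) or (b) of Proposition \ref{genericcyclic}, and $J$ satisfies (a) or (c). Hence there exists $W\in\calU(H',H)$ such that $WT_0$ and $W^{-1}J$ are both cyclic. The operator $JW^{-1}$ is similar to $W^{-1}J$, and $T=(JW^{-1})(WT_0)$.

For $k\geq3$, we use induction. If $d\geq1$, let $V$ be a unilateral shift of multiplicity $1$ whose range contains $\im T$. If $d=0$, let $V$ be a cyclic unitary operator, which exists by Proposition \ref{genericcyclic}. In both cases $T=V(V^*T)$, the operator $V$ is cyclic, and $V^*T$ has corank at most $k-1$. Theorem \ref{theoWu} follows.

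\subsection{Proof of Theorem \ref{theoHyp}}

Hypercyclic operators have dense range, and hence so do their products. Conversely, let $T$ have dense range. Its polar decomposition reads $T=PV$, where $P$ is positive and injective and $VV^*=I$. We first write $P$ as the product of two balanced operators.

Given a point $s$ of the essential spectrum of $P$, we can split $P=P_1\oplus P_2$ orthogonally so that $s$ lies in the essential spectra of both $P_1$ and $P_2$. Indeed, if $\Ker(P-sI)$ is infinite-dimensional, we divide it into two infinite-dimensional parts. Otherwise, infinitely many of the sets $\{t : \frac1{n+1}<|t-s|\leq\frac1n\}$ have a nonzero spectral projection, and we assign these alternately to $P_1$ and $P_2$.

\vskip 2mm
\noindent\textbf{Case 1: $P$ is not invertible.} As $P$ is injective, we can take $s=0$. For $R>1$ with $R^2\geq\|P\|$, the operators $Q_1:=RI\oplus R^{-1}P_2$ and $Q_2:=R^{-1}P_1\oplus RI$ are balanced, and $P=Q_1Q_2$.

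\vskip 2mm
\noindent\textbf{Case 2: $P$ is invertible.} Take any $s$ in the essential spectrum, and set $h(t):=\log(t/s)$. Choose $L$ such that $|h|\leq L$ on the spectrum of $P$ and $\sqrt s\,e^{-L}<1<\sqrt s\,e^L$. On that spectrum, the functions
$$q_+:=\sqrt s\,e^{L-|h|}\qquad\text{and}\qquad q_-:=\sqrt s\,e^{-L+h+|h|}$$
take their values in $[\sqrt s\,e^{-L},\sqrt s\,e^L]$. Moreover, $q_\pm(s)=\sqrt s\,e^{\pm L}$ and $q_+(t)q_-(t)=t$. Hence $Q_1:=q_+(P_1)\oplus q_-(P_2)$ and $Q_2:=q_-(P_1)\oplus q_+(P_2)$ are balanced, and $P=Q_1Q_2$.

\vskip 2mm
In either case, Proposition \ref{generichyp} yields a unitary operator $W$ such that $W^{-1}Q_1$ and $WQ_2V$ are hypercyclic. Then $T=(Q_1W^{-1})(WQ_2V)$, and the first factor is similar to $W^{-1}Q_1$. This proves Theorem \ref{theoHyp}.

\section{An operator that is not a sum of cyclic operators}\label{counterSection}

\subsection{The spaces of Gowers and Maurey}

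Let $\Gamma$ be an ordered set isomorphic to $\N^*$, and let $c_{00}$ be the space of finitely supported complex functions on $\Gamma$, with unit vectors $e_\gamma$. For infinite subsets $\Gamma_1,\Gamma_2\subset\Gamma$, let $\tau:\Gamma_1\to \Gamma_2$ be the increasing bijection. The \textbf{spread} from $\Gamma_1$ to $\Gamma_2$ is the linear map that sends $e_\gamma$ to $e_{\tau(\gamma)}$ if $\gamma\in \Gamma_1$, and to $0$ otherwise. Its adjoint is the spread from $\Gamma_2$ to $\Gamma_1$. A set of spreads is \textbf{proper} when it is closed under composition and adjoints and when, for any two distinct matrix positions, only finitely many of its elements have nonzero entries at both.

Given a norm on $c_{00}$, set
$$\|x\|_{(n)}:=\sup\sum_{i=1}^n\|E_ix\|,$$
where the supremum is over all successive intervals $E_1<\dots<E_n$ of $\Gamma$, and $E_ix$ is the restriction of $x$ to $E_i$. Finitely supported vectors are \textbf{successive} when their supports are. A \textbf{block subspace} is the closed span of an infinite sequence of successive nonzero vectors. For an operator $A$ defined on a block subspace $X$, set
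$$\tn{A}:=\sup\,\limsup_{n\to\infty}\|Ax_n\|,$$
where the supremum is over all sequences of successive vectors $x_n\in X$ such that $\|x_n\|_{(n)}\leq1$. This is a seminorm, and $\tn{A}\leq\|A\|$.

\begin{theo}[Gowers and Maurey \cite{GM2}]\label{GMtheo}
Let $\calS$ be a proper set of spreads. There is a norm on $c_{00}$ whose completion $G$ is reflexive, has $(e_\gamma)$ as a normalized bimonotone basis, and has the following properties.
\begin{enumerate}[(a)]
\item Every element of $\calS$ has norm at most $1$.
\item $\|x\|\geq\|x\|_{(n)}/\log_2(n+1)$ for all $x$ and $n$.
\item For each $n$, there are arbitrarily large $r$ such that $\|x\|_{(n)}\leq 8r/\log_2(r+1)$ whenever $x$ is the sum of $r$ distinct basis vectors.
\item Let $X$ be a block subspace and $A:X\to G$ be an operator. Then $A$ is a $\tn{\cdot}$-limit of restrictions to $X$ of linear combinations of elements of $\calS$. If $\tn{A}=0$, then $A$ is strictly singular.
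\end{enumerate}
\end{theo}

In the numbering of the arXiv version of \cite{GM2}, everything but (c) is Theorem~5 and the remarks around it. Point (c) is Lemma 7 applied to basis vectors, as in the proof of Lemma 11 there.

\subsection{The space and the operator}

We take $\Gamma:=\N^*\times\{0,1,2\}$, ordered lexicographically. Let $\calS$ consist of the spreads
\begin{equation}\label{spreads}
\text{from}\quad 2^l\N^*\times(\{0\}\cup J)\quad\text{to}\quad 2^k\N^*\times(\{0\}\cup J'),
\end{equation}
where $k,l\geq0$ and $J,J'$ are subsets of $\{1,2\}$ of the same cardinality. Such a spread acts by $2^lm\mapsto2^km$ on the first coordinate, and on the second by an increasing partial bijection that fixes $0$. Both families of partial maps are closed under composition and inversion. (The index $0$ only serves to prevent a composite from vanishing.) If the spread \eqref{spreads} sends $e_{(m,s)}$ to $e_{(m',s')}$, then $2^l$ divides $m$ and $2^k$ divides $m'$, which leaves finitely many possibilities. Hence $\calS$ is proper. Let $G$ be the space given by Theorem \ref{GMtheo}.

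For odd $j\geq1$ and integers $n\geq-j$, set
$$a_{j,n}:=e_{(2^{j+n}j,\,1)}\qquad\text{and}\qquad b_{j,n}:=e_{(2^{j+n}j,\,2)}.$$
We write $a^*_{j,n}$ and $b^*_{j,n}$ for the corresponding coordinate functionals, which have norm $1$. The closed span $G_0$ of the $a_{j,n}$ and $b_{j,n}$ is invariant under $\calS$.

Let $\calW$ be the algebra of $2\times2$ matrices of absolutely convergent Fourier series in the variable $z\in\T$. For $\varphi\in\calW$, or for a column of such series, let $\|\varphi\|_1$ be the sum of the moduli of all the coefficients of all the entries. We attach to each $\varphi\in\calW$ an operator $[\varphi]\in\calL(G_0)$, as follows. For a matrix unit $E_{st}$ and $m\in\Z$, the operator $[z^mE_{st}]$ is the restriction of the spread \eqref{spreads} with $k=\max(m,0)$, $l=\max(-m,0)$, $J=\{t\}$ and $J'=\{s\}$. For instance, $[z^mE_{12}]$ kills $a_{j,n}$, and it sends $b_{j,n}$ to $a_{j,n+m}$ if $n+m\geq-j$ and to $0$ otherwise. We extend this definition by linearity and continuity, so that $\|[\varphi]\|\leq\|\varphi\|_1$.

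\begin{Def}
The space $X$ is the closed span of the vectors
$$v_{j,n}:=n\,a_{j,n}+b_{j,n}\qquad(j\text{ odd},\ n\geq0).$$
The operator $T$ is the restriction to $X$ of $[\theta]$, where $\theta:=\begin{bmatrix}z&z\\0&z\end{bmatrix}$.
\end{Def}

The integers $2^{j+n}j$ are pairwise distinct, so the vectors $v_{j,n}$, suitably ordered, are successive. Hence $X$ is a block subspace of $G$, and in particular it is reflexive and has a basis. We have $[\theta]v_{j,n}=v_{j,n+1}$, so $T\in\calL(X)$. The functionals $b^*_{j,0}$ are linearly independent on $X$ and vanish on $\im T$. Therefore \emph{$T$ has infinite corank}. Note finally that every $x\in X$ satisfies
\begin{equation}\label{relations}
a^*_{j,n}(x)=n\,b^*_{j,n}(x)\quad(n\geq-j),\qquad b^*_{j,n}(x)=0\quad(-j\leq n<0).
\end{equation}

In what follows, $\tn{\cdot}$ always refers to restrictions to $X$. An operator that kills all but finitely many $v_{j,n}$ has seminorm $0$. Moreover, for each $l$, all but finitely many $v_{j,n}$ satisfy $j+n\geq l$. This has two consequences. First, the spread \eqref{spreads} is at $\tn{\cdot}$-distance $0$ from $[z^{k-l}E]$, where $E$ is the matrix of the increasing bijection $J\to J'$. Second,
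\begin{equation}\label{mult}
\tn{\,[\psi][\varphi]-[\psi\varphi]\,}=0
\end{equation}
for matrices of Laurent polynomials, and hence by continuity for all $\varphi,\psi\in\calW$.

\subsection{The symbol of an operator}

The first lemma follows the method of \cite[Lemma 11]{GM2}.

\begin{lemma}\label{symbollemma}
For every $A\in\calL(X)$, there is a unique $\varphi_A\in\calW$ such that $\tn{A-[\varphi_A]}=0$. The map $A\mapsto\varphi_A$ is linear, and $\|\varphi_A\|_1\leq48\|A\|$.
\end{lemma}

\begin{proof}
By Theorem \ref{GMtheo}(d) and the above remarks, $A$ is a $\tn{\cdot}$-limit of operators $[\varphi]$. As $\calW$ is complete, it suffices to prove that
$$\|\varphi\|_1\leq48\,\tn{\,[\varphi]\,}\qquad(\varphi\in\calW).$$
By continuity, we may assume that the entries of $\varphi$ are Laurent polynomials. Let $\varphi_1$ and $\varphi_2$ be its columns.

For each $n$, take $r_n\geq n$ as in Theorem \ref{GMtheo}(c), and choose successive sets $J_1<J_2<\cdots$ of odd positive integers with $|J_n|=r_n$. Let $k\in\{0,1\}$, and set
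$$x_n:=\frac{\log_2(r_n+1)}{16\,r_n}\sum_{j\in J_n}v_{j,k}.$$
These vectors are successive. The sum splits into at most two sums of $r_n$ basis vectors, so $\|x_n\|_{(n)}\leq1$.

Let $m$ be the number of nonzero coefficients in the column $k\varphi_1+\varphi_2$. For large $j$, these coefficients are exactly the nonzero coordinates of $[\varphi]v_{j,k}$, and different values of $j$ give disjoint supports. If $m\geq 1$, Theorem \ref{GMtheo}(b), applied with $mr_n$ singletons, yields for large $n$
$$\|[\varphi]x_n\|\geq\frac{\log_2(r_n+1)}{16\log_2(mr_n+1)}\,\|k\varphi_1+\varphi_2\|_1.$$
Letting $n\to\infty$, we see that $\|\varphi_2\|_1$ and $\|\varphi_1+\varphi_2\|_1$ are both at most $16\,\tn{\,[\varphi]\,}$. The claimed inequality follows.
\end{proof}

The shape of the vectors $v_{j,n}$ now forces $\varphi_A$ to be both holomorphic and differentiable.

\begin{lemma}\label{shapelemma}
For every $A\in\calL(X)$, there is a function $f_A(z)=\sum_{n\geq0}c_nz^n$, with $\sum_n n|c_n|<\infty$, such that
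$$\varphi_A=\begin{bmatrix}f_A&zf_A'\\0&f_A\end{bmatrix}.$$
\end{lemma}

\begin{proof}
Write
$$\varphi_A=\sum_{m\in\Z}\begin{bmatrix}\alpha_m&\beta_m\\ \gamma_m&\delta_m\end{bmatrix}z^m,$$
and fix $k\geq0$. As $j$ runs over the odd integers, the vectors $v_{j,k}$ are successive, and $\|v_{j,k}\|_{(n)}\leq k+1$ for all $n$. Hence
$$\|Av_{j,k}-[\varphi_A]v_{j,k}\|\underset{j\to\infty}{\longrightarrow}0.$$
Fix $m\in\Z$. For $j\geq|m|$, the coordinates of $[\varphi_A]v_{j,k}$ on $a_{j,k+m}$ and $b_{j,k+m}$ are $k\alpha_m+\beta_m$ and $k\gamma_m+\delta_m$, respectively. The vector $Av_{j,k}$ satisfies \eqref{relations}. Letting $j\to\infty$, we obtain
$$k\alpha_m+\beta_m=(k+m)(k\gamma_m+\delta_m).$$
This holds for every $k\geq0$, so $\gamma_m=0$, $\alpha_m=\delta_m$ and $\beta_m=m\delta_m$. The second relation in \eqref{relations}, used with $k=0$, gives in the same way $\delta_m=0$ for $m<0$. We take $c_n:=\delta_n$ and note that $\sum_n n|c_n|=\sum_n|\beta_n|$ is finite.
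\end{proof}

We call $f_A$ the \textbf{symbol} of $A$. Since $\theta^n=z^n(I_2+nE_{12})$ and $[\theta]^n=[\theta^n]$, the symbol of $p(T)$ is $p$ for every polynomial $p$.

\begin{lemma}\label{Fredholmlemma}
If $f_A$ has no zero on $\T$, then $A$ is upper semi-Fredholm.
\end{lemma}

\begin{proof}
By Wiener's lemma, $\varphi_A$ has an inverse $\psi$ in $\calW$. Let $\iota:X\to G$ be the inclusion. On $X$,
$$[\psi]A-\iota=[\psi]\bigl(A-[\varphi_A]\bigr)+\bigl([\psi][\varphi_A]-[\psi\varphi_A]\bigr).$$
By Lemma \ref{symbollemma} and \eqref{mult}, this operator has seminorm $0$, so it is strictly singular. Hence $[\psi]A$ is bounded below on a closed subspace of finite codimension, and so is $A$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theoCounter}}

\begin{prop}\label{indexprop}
Let $A\in\calL(X)$ have a nonconstant symbol. Then $A-\mu I$ has infinite corank for some $\mu\in\C$.
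\end{prop}

\begin{proof}
By Lemma \ref{Fredholmlemma}, $T-\lambda I$ is upper semi-Fredholm for all $\lambda\in\D$. Since $T$ has infinite corank, all these operators have index $-\infty$.

Set $f:=f_A$. The set $f(\D)$ is open and nonempty. The set $f(\T)$ has area zero, because $f$ is of class $C^1$ on $\T$. Hence we can choose $\mu\in f(\D)\setminus f(\T)$. Take a polynomial $p$ such that
$$|p-(f-\mu)|<|f-\mu|\quad\text{on }\T.$$
By Rouch\'e's theorem, $p$ has a root $\lambda\in\D$. Then $\im p(T)\subset\im(T-\lambda I)$, so $p(T)$ has infinite corank. For $t\in[0,1]$, the symbol of $(1-t)(A-\mu I)+t\,p(T)$ has no zero on $\T$. By Lemma \ref{Fredholmlemma}, these operators form a path of upper semi-Fredholm operators. Therefore
$$\ind(A-\mu I)=\ind p(T)=-\infty.\qedhere$$
\end{proof}

By Lemma \ref{coranklemma} and Proposition \ref{indexprop}, every cyclic operator on $X$ has a constant symbol. The linear functional $A\mapsto f_A'(0)$ is continuous on $\calL(X)$, by Lemma \ref{symbollemma}. It vanishes at every cyclic operator, and it takes the value $1$ at $T$. This proves Theorem \ref{theoCounter}.

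\section{Sharpness issues}

The number two cannot be lowered in Theorems \ref{theoSum} and \ref{theoHyp}, and Theorem \ref{theoWu} fails for $k=1$, since the identity is not cyclic.

Theorem \ref{theoCounter} shows that Theorem \ref{theoSum} needs some assumption on the space, even if one asks only for finitely many cyclic summands. The proof gives slightly more. If the orbits of $n$ vectors under an operator $A$ span a dense subspace, then each $A-\mu I$ has corank at most $n$. Hence the operator $T$ of Section \ref{counterSection} also lies outside the closed span of all the operators that have this property for some $n$.

The use of $2\times2$ symbols in Section \ref{counterSection} is what makes $f_A$ differentiable on the circle. Absolute convergence of its power series would not suffice for the proof of Proposition \ref{indexprop}, because such a series can map $\T$ onto a set with nonempty interior \cite{SZ}.

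We do not claim that the assumption of Theorem \ref{theoSum} is necessary. In particular, our proof does not cover every space with an unconditional basis, and we leave that case of the problem for hypercyclic summands open.

\end{document}
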